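# Counting irreducible polynomials which are locally reducible everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n=qm$ be odd, with least prime factor $q$. For almost all such $n$, the number of monic polynomials in $\mathbb Z[x]$ of degree $n$ and height at most $H$ which are irreducible over $\mathbb Q$ and reducible mod $p$ for all $p$ is asymptotic to $c_nH^{m-1+1/q}$. Almost all of them have the form $g((x-a)^q)$ with $g(0)$ a $q$th power. A proportion strictly between $0$ and $1$ of them are reducible over $\mathbb Q_p$ for all $p$.

## 1. Introduction

The polynomial $x^4+1$ is irreducible over $\mathbb Q$, yet it factors modulo every prime. Examples of this kind go back to Hilbert, and they exist in every composite degree [4], [11]. Guralnick, Schacher and Sonn [11] showed that in these degrees one can even require reducibility over every $\mathbb Q_p$. They also observed that, by van der Waerden's theorem, such polynomials have density zero. We ask how many there are, and what a typical one looks like.

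Write $\|f\|$ for the largest absolute value of a coefficient of $f$. Let $N_n(H)$ be the number of monic irreducible $f\in\mathbb Z[x]$ of degree $n$ with $\|f\|\le H$ which are reducible mod $p$ for all $p$. Let $N_n^*(H)$ count those which are reducible over $\mathbb Q_p$ for all $p$.

Bhargava's theorem [2] gives $N_n(H)\ll H^{n-1}$. Widmer [15] bounded the number of polynomials whose Galois group has $r$ blocks of size $s$ by $O(H^{r+s})$. Bounds for quartics are due to Chow and Dietmann [7]. To our knowledge, the order of magnitude of $N_n(H)$ was not known for any composite $n$.

Call an integer $d$ *ordinary* if every primitive permutation group of degree $d$ contains $A_d$. Throughout the paper we assume:

$(*)$ $\quad n=qm$ is odd, $q$ is its least prime factor, $n$ and $m$ are ordinary, and $m$ is sufficiently large in terms of $q$.

The ordinary integers have density one [6], and the density of the integers with no prime factor below $Q$ tends to zero as $Q\to\infty$. So $(*)$ holds for almost all odd $n$. We will prove that
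$$N_n(H)\sim c_nH^{m-1+1/q},\qquad N_n^*(H)\sim\kappa_nc_nH^{m-1+1/q},$$
where $c_n>0$ is an explicit sum of volumes and $0<\kappa_n<1$ is a product of local densities.

The reason is that one construction accounts for nearly all examples. Apart from a set which is smaller by a power of $H$, the polynomials counted by $N_n(H)$ are
$$g\big((x-a)^q\big),\qquad a\in\mathbb Z,\quad g\in\mathbb Z[y]\text{ monic},\quad g(0)\text{ a $q$th power}.\tag{1}$$

We do not treat even $n$. The analogous polynomials $g(x^2)$ then have square discriminant (compare [1]). But $A_n$ itself has no $n$-cycle when $n$ is even, and the known bounds for polynomials with that group are much too weak for our purpose.

The proof shows first that $f$ may be assumed to be a binary form of degree $m$ in two small polynomials $A,B$. A sieve then forces the map $A/B$ to be a cyclic cover, and Thue equations force it to be ramified at infinity. The equidistribution argument in the sieve adapts an idea of Konyagin [12], also used by Breuillard and Varjú [5]. The description of a number field by small polynomial relations is in the spirit of Couveignes [8].

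Implied constants may depend on $n$ and $\varepsilon$, and $H$ is large in terms of $n$. We replace $H$ by a constant multiple when convenient. We often use Gelfond's inequality $\|\prod h_i\|\asymp\prod\|h_i\|$, valid for a bounded number of complex polynomials of bounded degree.

## 2. Groups with no $n$-cycle

By the theorems of Dedekind and Chebotarev, a monic irreducible $f$ of degree $n$ is reducible mod $p$ for all $p$ exactly when its Galois group has no $n$-cycle. We therefore begin with conditions which produce an $n$-cycle. Two standard facts will be used.

(a) Let $T$ be a subgroup of a product of nonabelian simple groups which projects onto every factor. Suppose $T$ is normalized by a group permuting the factors primitively. Then $T$ is either the whole product or *diagonal*, meaning that every projection is injective on $T$.

(b) A transitive group of prime degree $q$ has a unique minimal normal subgroup. This subgroup is simple and contains all $q$-cycles of the group. If it is abelian, the group lies in $AGL_1(q)$.

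**Lemma 2.1.** *Let $G$ be transitive of degree $n$, with $q$ blocks of size $m$. Suppose that the stabilizer of a block induces at least $A_m$ on it. Then $G$ has an $n$-cycle or a system of blocks of size $q$.*

*Proof.* The kernel $N$ of the action on the blocks has index at most $q!$, so it induces at least $A_m$ on each block. Thus (a) applies to its commutator subgroup $T\le A_m^q$.

Suppose $T=A_m^q$. Take $\tau\in G$ of $q$-power order permuting the blocks cyclically. Then $\tau^q$ is even on a block $\Delta$. As $m$ is odd, there is $v\in T$, supported on $\Delta$, such that $v\tau^q$ is an $m$-cycle on $\Delta$. Then $v\tau$ is an $n$-cycle.

Suppose $T$ is diagonal. Since $\operatorname{Aut}(A_m)=S_m$, each point stabilizer of $T$ fixes exactly one point in every block. These fixed sets are blocks of size $q$ for $G$. ∎

**Lemma 2.2.** *Let $G$ be transitive of degree $n$, with blocks $\Delta_1,\dots,\Delta_m$ of size $q$, and suppose $G$ induces at least $A_m$ on the set of blocks. Suppose some $\sigma\in G$ fixes $\Delta_1$ pointwise and fixes some, but not all, points of $\Delta_2$. Then $G$ has an $n$-cycle.*

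*Proof.* Let $S_i$ be the minimal normal subgroup of the group induced on $\Delta_i$. Let $N$ be the kernel of the action on the blocks, and put $T=N\cap\prod S_i$.

We have $N\ne1$, because neither $A_{m-1}$ nor the symmetric group of degree $m-1$ has a subgroup of index $q$. So $N$ is transitive on each block and has an element of order $q$. This element lies in $T$ by (b). Hence the normal subgroup $T$ projects onto every $S_i$.

It suffices to show that $T=\prod S_i$. Indeed, choose $\tau\in G$ permuting the blocks cyclically. After replacing $\tau$ by a power, all primes dividing its order divide $m$, so are at least $q$. Then $\tau^m$ acts on $\Delta_1$ trivially or as a $q$-cycle. In either case $v\tau$ is an $n$-cycle for a suitable $v\in S_1$.

*Case 1.* The $S_i$ are nonabelian. If $T$ were diagonal, $\sigma$ would centralize $T$, as it is trivial on $\Delta_1$. Since $T$ is transitive on $\Delta_2$, $\sigma$ would fix all points of $\Delta_2$ or none. So $T=\prod S_i$ by (a).

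*Case 2.* The $S_i$ are cyclic. The stabilizer of $\Delta_i$ acts on $S_i$ by a character $\psi_i$ with values in $\mathbb F_q^*$, and $\psi_1(\sigma)=1\ne\psi_2(\sigma)$. By primitivity, the restrictions $\psi_i|_N$ are all distinct or all equal.

If they are distinct, the $N$-submodule $T$ is a product of some of the $S_i$, hence of all of them.

If they are equal, $\psi_i/\psi_j$ is a character of the stabilizer of $i$ and $j$ in $G/N$. It is therefore trivial or the sign. By the existence of $\sigma$ and double transitivity, $G/N$ is the symmetric group and $\psi_i/\psi_j$ is the sign for all $i\neq j$. Evaluate $\psi_1/\psi_3=(\psi_1/\psi_2)(\psi_2/\psi_3)$ at an element inducing the transposition $(4\,5)$. This gives $-1=1$, a contradiction. ∎

For polynomials like (1), the question reduces to Kummer theory. Let $\zeta$ be a primitive $q$th root of unity, and let $f\in\mathbb Q[x]$ be monic irreducible of degree $n$. We consider two situations:

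- $a\in\mathbb Q$, with $w(x)=x-a$ and $c=f(a)$;
- $a\ne b$ are the roots of a quadratic in $\mathbb Q[x]$, with $w(x)=(x-a)/(x-b)$ and $c=f(a)/f(b)$.

Put $k=\mathbb Q(a)$. Suppose that the set of values of $w$ at the roots of $f$ is stable under multiplication by $\zeta$. Its $m$ orbits under $\langle\zeta\rangle$ then give a block system for the Galois group $G$ of $f$.

**Lemma 2.3.** *(i) If $G$ induces at least $A_m$ on these blocks and $c$ is not a $q$th power in $k$, then $G$ has an $n$-cycle.*

*(ii) If $w=x-a$ and $c$ is a $q$th power in $\mathbb Q$, then $G$ has no $n$-cycle.*

*Proof.* Let $L$ be the splitting field of $f$, and let $\Gamma=\operatorname{Gal}(Lk(\zeta)/k(\zeta))$. Choose representatives $w_1,\dots,w_m$ of the orbits and put $W=\prod w_i$. Then $W^q=\pm c$, so $\chi(\sigma)=\sigma W/W$ is a homomorphism $\Gamma\to\langle\zeta\rangle$. If $\sigma\in\Gamma$ permutes the blocks cyclically, then $\sigma^m$ multiplies each $w_i$ by $\chi(\sigma)$. Such a $\sigma$ is an $n$-cycle exactly when $\chi(\sigma)\ne1$.

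In (i), $W$ has degree $q$ over $k$, so $\chi(\sigma)\ne1$ for some $\sigma$. Since $k(\zeta)/\mathbb Q$ is abelian, the commutator subgroup $\Gamma'$ induces $A_m$ on the blocks. So the coset $\sigma^2\Gamma'$ contains an element permuting the blocks cyclically, and $\chi$ is nontrivial on it.

In (ii), $\zeta\in L$ and $\chi=1$. An $n$-cycle would fix $\zeta$, because $(n,q-1)=1$. It would thus lie in $\Gamma$, which is impossible. ∎

## 3. A sieve

The conditions above forbid certain pairs of roots mod $p$. The large sieve would save a factor of about $H^{1/2}$ from such conditions, and we need more. In large degree one can use primes much larger than $H$, and save any fixed power.

**Lemma 3.1.** *Let $C$ be a positive integer, let $\rho,\delta>0$, and let $m$ be large in terms of $C$. Let $\mathcal P$ be a set of at least $H^\rho$ primes in $(H,H^C]$. For $p\in\mathcal P$, let $R_p,R_p'$ be disjoint subsets of $\mathbb F_p$, each of size at least $\delta p$.*

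*Then all but $O_{m,C,\delta}(H^{m+1-\rho})$ of the separable $g\in\mathbb Z[x]$ of degree $m$ with $\|g\|\le H$ have, for some $p\in\mathcal P$, simple roots in both $R_p$ and $R_p'$.*

*Proof.* Put $d=16C$ and $D=d^2$. Remove from $R_p$ and $R'_p$ all roots mod $p$ of nonzero integer polynomials of degree less than $d$ and height at most $H^{1/(2d)}$. This removes $O(H^{1/2})$ elements, among them $0$. Let $g$ be random, with $m+1$ independent coefficients uniform on the integers in $[-H,H]$.

Choose one prime, or two distinct primes, from $\mathcal P$. For each chosen $p$ pick a pair in $R_p\times R'_p$. Evaluation at these points is a ring homomorphism $\pi:\mathbb Z[x]\to\mathcal A$, where $\mathcal A=\mathbb F_p^2$ or $\mathbb F_p^2\times\mathbb F_{p'}^2$. It is already surjective on polynomials of degree at most one. We claim that
$$\operatorname{Prob}(\pi(g)=0)=|\mathcal A|^{-1}+O(H^{-5C}).\tag2$$

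It is enough to show that $|\mathbb E\,\chi(\pi(g))|\le H^{-5C}$ for every nontrivial additive character $\chi$ of $\mathcal A$. Write $\chi(\pi(x^j))=e(\theta_j)$ with $|\theta_j|\le\frac12$, where $e$ is the standard character of $\mathbb R/\mathbb Z$. Then
$$|\mathbb E\,\chi(\pi(g))|\le\prod_{j=0}^m\min\big(1,(H|\theta_j|)^{-1}\big).$$
If the desired bound fails, fewer than $10C$ indices have $|\theta_j|\ge H^{-1/2}$. For $m\ge10C(2D+2)$, there is then a run $j_0\le j\le j_0+2D$ on which $|\theta_j|<H^{-1/2}$. Define a linear functional $\lambda$ on polynomials of degree at most $2D$ by $\lambda(x^i)=\theta_{j_0+i}$. For such polynomials $h\in\mathbb Z[x]$ we have $e(\lambda(h))=\chi(\pi(x^{j_0}h))$.

Since $|\mathcal A|\le H^{4C}$, the pigeonhole principle gives nonzero $Q_1,Q_2\in\ker\pi$ with
$$\deg Q_1<d,\quad\|Q_1\|\le H^{1/4},\qquad\deg Q_2<D,\quad\|Q_2\|\le H^{1/(4d)}.$$
Whenever $x^iQ_\nu$ has degree at most $2D$, the number $\lambda(x^iQ_\nu)$ is an integer of absolute value at most $DH^{-1/4}$. Hence it is zero.

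Let $Q\in\mathbb Z[x]$ be the primitive greatest common divisor of $Q_1$ and $Q_2$. By Bézout's identity, $\lambda$ kills all multiples of $Q$ of degree at most $2D$. In particular $\chi(\pi(x^{j_0}Qh))=1$ for all $h\in\mathbb Z[x]$ of degree at most one. But $\deg Q<d$ and $\|Q\|\ll H^{1/(4d)}$, so $\pi(x^{j_0}Q)$ is a unit of $\mathcal A$. Thus $\chi$ is trivial. This contradiction proves (2).

Let $Y_p$ be the number of pairs of roots of $g$ in $R_p\times R'_p$, and put $\mu_p=|R_p||R_p'|/p^2\gg1$. By (2),
$$\mathbb EY_p=\mu_p+O(H^{-C}),\qquad\mathbb E(Y_pY_{p'})=\mu_p\mu_{p'}+O(H^{-C})\quad(p\ne p').$$
Also $\mathbb EY_p^2\ll1$, since $Y_p\le m^2$ unless $g=0$, an event of probability at most $H^{-4C}$. As $|\mathcal P|\le H^C$, the sum $Y=\sum Y_p$ has mean $\gg|\mathcal P|$ and variance $\ll|\mathcal P|$.

If $g$ is an exception to the lemma, then $Y_p>0$ only for $p$ dividing its discriminant. Only $O(1)$ primes greater than $H$ do so, and hence $Y=O(1)$. By Chebyshev's inequality this has probability $O(1/|\mathcal P|)$. ∎

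The primes will come from the following lemma, proved by Chebyshev's classical method.

**Lemma 3.2.** *For $e,\rho\ge1$ there is $C=C(e,\rho)$ with the following property. Let $\psi\in\mathbb Z[x]$ be separable of degree $e$, with $\|\psi\|\le H$ and $H$ large. Then $\psi$ has $e$ distinct roots in $\mathbb F_p$ for at least $2H^\rho$ primes $p\in(H,H^C]$.*

*Proof.* Here constants depend only on $e$. Multiply the roots of $\psi$ by its leading coefficient, and take a suitable linear combination with bounded integer coefficients. This gives an integral generator of the splitting field. Its minimal polynomial $\Psi$ has degree $d\le e!$ and height $H^{O(1)}$. Every prime dividing a value of $\Psi$, but not its discriminant, splits completely in that field.

Let $T\ge\|\Psi\|$ be a large integer. Let $\Pi$ be the product of the nonzero numbers $|\Psi(t)|$, $1\le t\le T$. Each value occurs at most $2d$ times, so $\log\Pi\gg T\log T$.

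For a root $\theta\in\overline{\mathbb Q}_p$ of $\Psi$, let $t_0$ maximize $v_p(t-\theta)$ among these $t$. Then $v_p(t-\theta)\le v_p(t-t_0)$ for $t\ne t_0$. Summing over $t$ and $\theta$ gives
$$v_p(\Pi)\log p\ll\log T+T\frac{\log p}{p-1}.$$
If $\Pi$ has $k$ prime factors, Mertens' estimate yields $T\log T\ll k\log T+T\log(k+1)$. Hence $k\ge T^{c}$ with $c=c(e)>0$.

Take $T$ to be about a sufficiently large power of $H$. Discard the primes up to $H$, and the $O(1)$ larger primes dividing the discriminant of $\psi$ or of $\Psi$. ∎

## 4. mod $p$ reducibility

Under $(*)$, a primitive group of degree $n$ contains an $n$-cycle. So the polynomials we are counting define fields with proper subfields, and we first need to count those.

For integers $z_1,\dots,z_s$ of a number field $F$, put
$$M(z_1,\dots,z_s)=\prod_{\sigma:F\to\mathbb C}\max(1,|\sigma z_1|,\dots,|\sigma z_s|).$$
Let $f\in\mathbb Z[x]$ be monic irreducible with root $\alpha$, and let $F\subseteq\mathbb Q(\alpha)$. Let $\varphi$ be the minimal polynomial of $\alpha$ over $F$. The coefficients of $\varphi$ are integers which generate $F$. Since $f=\prod_\sigma\sigma\varphi$, they satisfy $M\ll\|f\|$.

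The following estimates are known (see [13], [15]). We include the short proof.

**Lemma 4.1.** *The following hold uniformly in the field $F$ of degree $r$.*

*(i) If all $B_\sigma\ge1$, then $O(\prod B_\sigma)$ integers $z\in F$ satisfy $|\sigma z|\le B_\sigma$ for all $\sigma$.*

*(ii) There are $O(H^{s+\varepsilon})$ monic irreducible $f\in\mathbb Z[x]$ of degree $rs$ with $\|f\|\le H$ and $F\subseteq\mathbb Q(\alpha)$ for some root $\alpha$.*

*(iii) The total number of such $f$, over all $F$ of degree $r$, is $O(H^{r+s+\varepsilon})$.*

*Proof.* Cut the box in (i) into $O(\prod B_\sigma)$ pieces of diameter less than $1$ in each embedding. A piece contains at most one integer, as a nonzero integer has norm at least $1$ in absolute value.

A dyadic decomposition now shows that $O(H^{1+\varepsilon})$ integers have $M(z)\ll H$. Applying this to each coefficient of $\varphi$ gives (ii).

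Some bounded integer combination of these coefficients generates $F$, and its minimal polynomial has height $O(H)$. So there are $O(H^r)$ possible fields $F$, which gives (iii). ∎

The next lemma will show that the coefficients of $\varphi$ almost always span only two dimensions over $\mathbb Q$.

**Lemma 4.2.** *Consider fields $F$ of degree $m$ with no subfields other than $\mathbb Q$ and $F$. Only $O(H^{m-q-2})$ of them contain integers $\beta,\gamma$ such that $M(\beta,\gamma)\le H$ and $1,\beta,\gamma$ are linearly independent over $\mathbb Q$.*

*Proof.* Since $F=\mathbb Q(\beta)$, it suffices to count the possibilities for $\beta$. Let $e\ge2$ be the least degree of a nonzero polynomial in $\mathbb Z[x,y]$ vanishing at $(\beta,\gamma)$.

*Case 1.* $e\ge5$. Fix $2m$ monomials of degree at most $t$. There are $(B+1)^{2m}$ combinations of them with integer coefficients in $[0,B]$. By Lemma 4.1(i), these take $O(B^mH^t)$ values at $(\beta,\gamma)$. So some nonzero combination with coefficients $O(H^{t/m})$ vanishes there. There are $O(H^{2t})$ polynomials of this size.

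Apply this with $t_0=\lceil2\sqrt m\rceil$. It shows that $(\beta,\gamma)$ is a zero of one of $O(H^{2t_0})$ irreducible polynomials $P$, with $5\le\deg P\le t_0$.

In every degree at least $t_0$, at least five monomials are not divisible by the leading monomial of $P$ in the graded lexicographic order. We may therefore repeat the argument with $2m$ such monomials and $t=t_0+\lceil2m/5\rceil$. This gives a second relation, not divisible by $P$. By Bézout's theorem the two relations leave $O(1)$ possibilities for $\beta$. The total is $O(H^{4m/5+8\sqrt m+6})$, which is small enough.

*Case 2.* $2\le e\le4$. Let $P$ be a primitive relation of degree $e$. Replacing $\beta$ by $\beta+j\gamma$ with $0\le j\le4$, we may assume that $y^e$ occurs in $P$.

The polynomial $P$ is irreducible over $\mathbb Q$. Its geometric components meet one another in at most six points. As $(\beta,\gamma)$ has $m$ conjugates, it lies on only one component. That component is defined over a subfield of $F$ of degree at most $4$, hence over $\mathbb Q$. So $P$ is absolutely irreducible.

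By Bézout's theorem, $17$ conjugates of $(\beta,\gamma)$ determine $P$ up to a scalar. Its coefficients are thus proportional to minors of size at most $14$ in monomials of degree at most $4$, evaluated at these conjugates. Each conjugate has absolute Weil height $O(H^{1/m})$. Hence $\|P\|\ll H^{56/m}$, and there are $O(H)$ possible $P$.

Fix $P$, and choose a bounded integer $r_0$ such that $P(r_0,y)$ is separable. Apply Lemma 3.2 to this polynomial with $\rho=q+4$. By Noether's theorem, $P$ is absolutely irreducible mod $p$ unless $p$ divides a certain nonzero integer of size $H^{O(1)}$. We discard the $O(1)$ of our primes which do.

For a remaining prime $p$, let $\nu(r)$ be the number of roots of $P(r,y)$ in $\mathbb F_p$. Weil's bound gives $\sum_r\nu(r)=p+O(\sqrt p)$. The curve $P(x,y)=P(x,y')=0$ has a smooth $\mathbb F_p$-point with $x=r_0$ and $y\ne y'$. The component through this point is defined over $\mathbb F_p$ and absolutely irreducible. Applying Weil's bound to it, we get $\nu(r)\ge2$ for $\gg p$ values of $r$. Hence $\nu(r)=0$ for $\gg p$ values of $r$. Divide the latter into two halves $R_p,R_p'$.

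A simple root $r$ mod $p$ of the minimal polynomial of $\beta$ gives an embedding $F\to\mathbb Q_p$ with $\beta\equiv r$. The image of $\gamma$ then shows that $\nu(r)>0$. So Lemma 3.1 leaves $O(H^{m-q-3})$ possibilities for $\beta$ for each $P$. ∎

**Theorem 4.3.** *Assume $(*)$. All but $O(H^{m-1+(2q+4)/m})$ of the polynomials counted by $N_n(H)$ have the form (1).*

*Proof.* Let $f$ be such a polynomial, with root $\alpha$ and Galois group $G$. We begin by discarding three sets, each of size $O(H^{m-1})$.

First discard those $f$ for which $\mathbb Q(\alpha)$ has a subfield of degree $r$ with $q<r<m$. Lemma 4.1(iii) applies, since then
$$r+\frac nr\le q+2+\frac n{q+2}\le m-2.$$

Next discard those with a subfield $F$ of degree $m$ which has a subfield other than $\mathbb Q$ and $F$. As $F$ is defined by a monic polynomial of height $O(H)$, there are $O(H^{m/3+3+\varepsilon})$ such fields by Lemma 4.1(iii). Each accounts for $O(H^{q+\varepsilon})$ polynomials.

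For the remaining $f$, the field $\mathbb Q(\alpha)$ has a subfield $F$ of degree $m$. Otherwise the imprimitive group $G$ would have $q$ blocks of size $m$, with a primitive group induced on each. As $m$ is ordinary, this would contradict Lemma 2.1. For the same reason, $G$ induces at least $A_m$ on the $m$ blocks belonging to $F$.

Finally discard those $f$ for which the coefficients of $\varphi$, including the leading $1$, span at least three dimensions over $\mathbb Q$. By Lemmas 4.2 and 4.1(ii), there are $O(H^{m-2+\varepsilon})$ of them.

Now $\varphi$ is an $F$-linear combination of two independent rational polynomials of degree at most $q$. Let $A,B$ be a Gauss reduced basis of the lattice of integer polynomials in their span. Then $\varphi$ is proportional to $A-uB$ with $F=\mathbb Q(u)$. The polynomials $A,B$ are coprime because $f$ is irreducible. So $A/B$ has degree $q$, and the blocks are its fibres over the conjugates of $u$.

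Let $\Phi=\sum\Phi_jX^{m-j}Y^j$ be the primitive irreducible integer form with $\Phi(u,1)=0$. Since $A,B$ are independent modulo every prime, Gauss's lemma shows that $\Phi(A,B)$ is primitive. Hence $f=\Phi(A,B)$ after a choice of sign.

As the basis is reduced, $\|\lambda A+\mu B\|\gg|\lambda|\|A\|+|\mu|\|B\|$ for all complex $\lambda,\mu$. Factoring $\Phi$ over $\mathbb C$, we obtain
$$|\Phi_j|\,\|A\|^{m-j}\|B\|^j\ll\|\Phi(A,B)\|\le H.\tag3$$
Thus $\|\Phi\|\ll H$. Since $\Phi_0\Phi_m\ne0$, also $\|A\|,\|B\|\ll H^{1/m}$. There are therefore $O(H^{(2q+2)/m})$ pairs $A,B$.

Fix one pair. It suffices to show that it gives $O(H^{m-1+2/m})$ polynomials not of the form (1). By the Riemann–Hurwitz formula, $A/B$ has at least two ramification points. If it has exactly two, both are totally ramified.

*Case 1.* There are at least three ramification points. Choose a bounded integer $r_0$ such that $A-r_0B$ is separable of degree $q$, and apply Lemma 3.2 to it with $\rho=2$. After discarding $O(1)$ primes, $A/B$ still has degree $q$ and at least three ramification points mod $p$. Indeed, the primes to be avoided divide resultants and discriminants of size $H^{O(1)}$.

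Consider the splitting field of $A-TB$ over $\mathbb F_p(T)$. It has no new constants, because $T=r_0$ splits completely. Its group is not cyclic of order $q$, by Riemann–Hurwitz. So the group has a nontrivial element fixing a root.

By Chebotarev's theorem for function fields [10], each cycle type occurring in this group is the factorization type of $A-rB$ for $\gg p$ values $r\in\mathbb F_p$. The constant depends only on $q$, as the cover is tame of bounded genus. Among the $r$ with $A-rB$ separable of degree $q$, let $R_p$ consist of those for which it splits completely. Let $R'_p$ consist of those for which it has a root but does not split completely.

Suppose $\Phi(x,1)$ had simple roots in both sets. They would lift to two conjugates of $u$ in $\mathbb Z_p$. A lift of Frobenius would then act on the two corresponding blocks as in Lemma 2.2, and $G$ would have an $n$-cycle. So this does not happen, and Lemma 3.1 leaves $O(H^{m-1})$ forms $\Phi$.

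*Case 2.* There are two ramification points $a,b$, both finite. Then $A,B$ span the same complex space as $(x-a)^q,(x-b)^q$. So Lemma 2.3 applies with $w=(x-a)/(x-b)$, and $f(a)/f(b)=y^q$ for some $y\in\mathbb Q(a)$. If $a\notin\mathbb Q$, then $y$ has norm $1$, and it follows that $w^{-1}(y)$ is fixed by conjugation. In either case,
$$f(a)=w(z)^qf(b)\quad\text{for some }z\in\mathbb P^1(\mathbb Q).\tag4$$

Let $A_q,B_q$ be the coefficients of $x^q$ in $A,B$, and put
$$\Phi^*=(B_qX-A_qY)(X+jY)^{m-1},\qquad h=\Phi^*(A,B).$$
Then $\deg h<n$ and $\|\Phi^*\|\ll H^{1/m}$. The only members of the span of $A,B$ vanishing at $a$ are the multiples of $(x-a)^q$, and likewise for $b$. So we can choose $j\in\{0,1,2\}$ with $h(a)h(b)\ne0$.

The condition that $f$ be monic of degree $n$ puts $\Phi$ on an affine hyperplane, which has $O(H^m)$ integer points of height $O(H)$. Each progression $\Phi+\mathbb Z\Phi^*$ through one of our forms contains $\gg H^{1-1/m}$ such points. Our forms therefore lie on $O(H^{m-1+1/m})$ progressions.

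The equation $f(a)h(b)=f(b)h(a)$ is a second, independent linear condition on $\Phi$, since $A/B$ takes distinct values at $a,b,\infty$. It holds for $O(H^{m-1})$ of our forms, and we discard these.

Now fix one of the remaining $f$. Suppose $f+th$ satisfies (4), with $t\in\mathbb Z$ and $z=s/r$ in lowest terms. Then $tV(s,r)=U(s,r)$, where
$$U=f(b)(s-ar)^q-f(a)(s-br)^q,\qquad V=h(a)(s-br)^q-h(b)(s-ar)^q.$$
These forms are coprime, and $V$ has $q\ge3$ distinct linear factors. After multiplication by $a-b$ and a common denominator, both have integer coefficients of size $H^{O(1)}$. The integer $V(s,r)$ divides their resultant, so it has $O(H^\varepsilon)$ possible values $d$.

If $V$ is irreducible, the theorem of Bombieri and Schmidt [3] says that $V(s,r)=d$ has $O(q^{1+\omega(d)})$ coprime solutions, where $\omega(d)$ counts the prime factors of $d$. This is $O(H^\varepsilon)$. If $V=V_1V_2$ is reducible, the values of $V_1$ and $V_2$ divide $d$, and Bézout's theorem gives the same bound.

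Each progression thus contributes $O(H^\varepsilon)$ polynomials. The total in this case is $O(H^{m-1+2/m})$.

*Case 3.* The ramification points are $\infty$ and $a\in\mathbb Q$. Then $f=g((x-a)^q)$ with $g\in\mathbb Q[y]$ monic. By Lemma 2.3(i), $g(0)=f(a)$ is a $q$th power. Both $\alpha$ and $a+\zeta(\alpha-a)$ are algebraic integers, hence so is $(1-\zeta)a$. Its norm is $qa^{q-1}$, and $q\ge3$, so $a\in\mathbb Z$. Thus $f$ has the form (1). ∎

It remains to count the polynomials (1). For $a\in\mathbb Z$, define the bounded region
$$\Omega_a=\Big\{(\tau,\beta_1,\dots,\beta_{m-1})\in\mathbb R^m:\ \Big\|\tau^q+\sum_{j=1}^{m-1}\beta_j(x-a)^{qj}\Big\|\le1\Big\}.$$
Note that $\operatorname{vol}\Omega_0=2^m$.

**Theorem 4.4.** *Assume $(*)$. The series $c_n=\sum_{a\in\mathbb Z}\operatorname{vol}\Omega_a$ converges, and*
$$N_n(H)\sim c_nH^{m-1+1/q}.$$

*Proof.* Since $(2q+4)/m<1/q$, the exceptions in Theorem 4.3 are negligible. By Lemma 2.3(ii), every irreducible polynomial of the form (1) is reducible mod $p$ for all $p$. The polynomial determines $a$, which is the mean of its roots. Write
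$$g(y)=y^m+b_{m-1}y^{m-1}+\dots+b_1y+t^q.\tag5$$
Let $\mathcal F_a(H)$ be the set of $(t,b_1,\dots,b_{m-1})\in\mathbb Z^m$ with $\|g((x-a)^q)\|\le H$.

For fixed $a$, substitute $t=H^{1/q}\tau$ and $b_j=H\beta_j$. A Riemann sum gives
$$|\mathcal F_a(H)|\sim\operatorname{vol}(\Omega_a)H^{m-1+1/q}.$$
It also shows that $\mathcal F_a(H)$ becomes equidistributed modulo every fixed integer.

We claim that almost all points of $\mathcal F_a(H)$ give irreducible polynomials. For $p\not\equiv1\pmod q$, the map $t\mapsto t^q$ is bijective mod $p$. So $g$ is irreducible mod $p$ for a proportion $\gg1$ of the residue classes.

For $p\equiv1\pmod q$, each $r\in\mathbb F_p^*$ is a simple root of $g$ for a proportion $(p-1)/p^2$ of the classes. As $g$ has at most $m$ roots, it has a simple root which is not a $q$th power for a proportion $\gg1$ of them.

By equidistribution, almost every $g$ has the first property at some prime and the second at another. Then $g$ is irreducible, and a root of $g$ is not a $q$th power in the field it generates. By Capelli's lemma $g(x^q)$ is irreducible, as claimed.

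Finally we need a bound uniform in $a$. Suppose $\mathcal F_a(H)$ is nonempty, and put $B=(x-a)^q-(-a)^q$. Then $B$ is orthogonal to $1$, and $\|B\|\gg1+a^2$. Write $f=\sum\Phi_jB^j$, with $\Phi_m=1$. As in (3), we have $|\Phi_j|\|B\|^j\ll H$, and in particular $\|B\|\ll H$.

There are thus $O(H^{m-1}/\|B\|)$ choices for $\Phi_1,\dots,\Phi_{m-1}$. Given these, the $q$th power $f(a)$ lies in an interval of length $O(H)$, so it has $O(H^{1/q})$ possible values. Hence
$$|\mathcal F_a(H)|\ll\frac{H^{m-1+1/q}}{1+a^2}.\tag6$$
The theorem follows by dominated convergence. ∎

## 5. $p$-adic reducibility

A monic integer polynomial which is reducible over $\mathbb Q_p$ is reducible mod $p$. So Theorem 4.3 applies to the polynomials counted by $N_n^*(H)$, and we must decide how many of the polynomials (1) factor over every $\mathbb Q_p$.

With $g$ as in (5), let $U_p\subseteq\mathbb Z_p^m$ be the set of $(t,b_1,\dots,b_{m-1})$ for which $g(x^q)$ is irreducible over $\mathbb Q_p$. Let $s_p$ be its Haar measure. By Krasner's lemma, $U_p$ is open and its boundary lies in the zero set of the discriminant. In particular the boundary has measure zero.

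**Lemma 5.1.** *Let $p\ne q$. At every point of $U_p$ we have $g\equiv h^e\pmod p$ for some monic $h$ and some $e\ge3$.*

*Proof.* The polynomial $g$ is irreducible over $\mathbb Q_p$. By Hensel's lemma its reduction is $h^e$ with $h$ irreducible. As $e$ divides the odd number $m$, we need only exclude $e=1$.

Suppose $e=1$, and let $\beta\in\mathbb F_{p^m}^*$ be a root of $g$. Its norm to $\mathbb F_p$ is $(-t)^q$. If $q\nmid p^m-1$, then $\beta$ is a $q$th power. If $q\mid p^m-1$, then $q\mid p-1$, because $(m,q-1)=1$. In that case
$$\beta^{(p^m-1)/q}=(-t)^{p-1}=1,$$
and again $\beta$ is a $q$th power.

So $g(x^q)$ is separable mod $p$ and has a root in $\mathbb F_{p^m}$. By Hensel's lemma it is reducible over $\mathbb Q_p$, a contradiction. ∎

**Theorem 5.2.** *Assume $(*)$. The product $\kappa_n=\prod_p(1-s_p)$ satisfies $0<\kappa_n<1$, and*
$$N_n^*(H)\sim\kappa_nc_nH^{m-1+1/q}.$$

*Proof.* Lemma 5.1 gives $s_p\ll p^{m/3-m+1}$, so $\sum s_p$ converges. Each $s_p$ is less than $1$, since $g$ factors over $\mathbb Q_p$ whenever $g\equiv y(y-1)^{m-1}\pmod p$. Hence $\kappa_n>0$.

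The polynomial $g=(y-1)^m+qy$ has the form (5) with $t=-1$, and $g((x+1)^q)$ is Eisenstein at $q$. So the open set $U_q$ is nonempty, and $\kappa_n<1$.

Fix $a$ and a bound $Z>q$. By equidistribution, the proportion of $\mathcal F_a(H)$ lying outside all $U_p$ with $p\le Z$ tends to $\prod_{p\le Z}(1-s_p)$.

For the larger primes, consider the coefficients of $y,\dots,y^{m-1}$ in the monic polynomials $h^e$ of degree $m$, with $e\ge3$. These vectors lie on a closed subscheme $Y\subseteq\mathbb A^{m-1}_{\mathbb Z}$ whose generic fibre has dimension at most $m/3$, hence codimension at least $2$.

Ekedahl's sieve ([9]; see also [14, §9.3]) states that, for such a $Y$, the integer points which reduce into $Y$ modulo some prime $p>Z$ have upper density tending to $0$ as $Z\to\infty$. On $\mathcal F_a(H)$ we have $b_j\ll_aH$ and $t\ll_aH^{1/q}$. So by Lemma 5.1, the points of $\mathcal F_a(H)$ lying in some $U_p$ with $p>Z$ form a proportion whose upper limit tends to $0$ as $Z\to\infty$.

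It follows that a proportion $\kappa_n+o(1)$ of $\mathcal F_a(H)$ gives polynomials reducible over every $\mathbb Q_p$. Almost all of these are irreducible over $\mathbb Q$, by the proof of Theorem 4.4. Summing over $a$ with the help of (6), and applying Theorem 4.3, completes the proof. ∎

## References

1. L. Bary-Soroker, O. Ben-Porath and V. Matei, *Probabilistic Galois theory: the square discriminant case*, Bull. London Math. Soc. 56 (2024).
2. M. Bhargava, *Galois groups of random integer polynomials and van der Waerden's Conjecture*, Ann. of Math. 201 (2025).
3. E. Bombieri and W. M. Schmidt, *On Thue's equation*, Invent. Math. 88 (1987).
4. R. Brandl, *Integer polynomials that are reducible modulo all primes*, Amer. Math. Monthly 93 (1986).
5. E. Breuillard and P. Varjú, *Irreducibility of random polynomials of large degree*, Acta Math. 223 (2019).
6. P. J. Cameron, P. M. Neumann and D. N. Teague, *On the degrees of primitive permutation groups*, Math. Z. 180 (1982).
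7. S. Chow and R. Dietmann, *Enumerative Galois theory for cubics and quartics*, Adv. Math. 372 (2020).
8. J.-M. Couveignes, *Enumerating number fields*, Ann. of Math. 192 (2020).
9. T. Ekedahl, *An infinite version of the Chinese remainder theorem*, Comment. Math. Univ. St. Paul. 40 (1991).
10. M. Fried and M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.
11. R. Guralnick, M. M. Schacher and J. Sonn, *Irreducible polynomials which are locally reducible everywhere*, Proc. Amer. Math. Soc. 133 (2005).
12. S. V. Konyagin, *On the number of irreducible polynomials with 0,1 coefficients*, Acta Arith. 88 (1999).
13. R. J. Lemke Oliver and F. Thorne, *Upper bounds on polynomials with small Galois group*, Mathematika 66 (2020).
14. B. Poonen and M. Stoll, *The Cassels–Tate pairing on polarized abelian varieties*, Ann. of Math. 150 (1999).
15. M. Widmer, *On number fields with nontrivial subfields*, Int. J. Number Theory 7 (2011).
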